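\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcV}{\mathcal V}
\newcommand{\uu}{\underline u}
\newcommand{\ue}{\underline e}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Mat}{M_{N,r}(\R)}
\newcommand{\Cbar}[1]{\overline{C(#1,N)}}
\DeclareMathOperator{\conv}{conv}
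\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}

\title[Higher rank GKZ-fans]{A direct construction of the higher rank Gelfand-Kapranov-Zelevinsky fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chiriv\`i, Costa Cesari, Fang and Littelmann that the higher rank GKZ-cones of a point configuration form a complete fan, whose faces correspond to regular coarsenings and whose polar is the co-fan of GKZ-condition-cones. The proof is the same in every rank and does not assume the classical theorem in rank one. We also recover the associated semi-toric degenerations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\R^N$ carries the lexicographic order, and topological terms refer to the Euclidean topology.

Let $A$ be a configuration of $r$ points with convex hull $P$. A matrix $\Psi\in\Mat$ assigns a height in $\R^N$ to each point of $A$, and these heights induce a subdivision of $P$. We give an elementary proof that sorting the matrices by their subdivisions produces a complete fan.

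\subsection{GKZ-fans in rank one and in higher rank}

For $N=1$ this is the secondary fan of Gelfand, Kapranov and Zelevinsky \cite[Chapter 7]{GKZ}, which Sturmfels \cite{St} related to Gr\"obner degenerations of toric varieties. For $N\ge2$ the cones are cut out by lexicographic inequalities, and in general they are neither closed nor polyhedral. Sets of this kind occur in the higher rank tropical geometry of Foster and Ranganathan \cite{FR} and of Joswig and Smith \cite{JS}.

The higher rank GKZ-fan is due to Chiriv\`i, Costa Cesari, Fang and Littelmann \cite{CCFL}, who apply it further in \cite{CCFL2}. To a subdivision $\mcQ$ they attach an open cone $C(\mcQ,N)$ and a closed cone $\Cbar{\mcQ}$ in $\Mat$, and a condition-cone $\mcC_\mcQ$ in $\R^r$. Their main result \cite[Theorems 3.21 and 3.31]{CCFL} says that the open cones cover $\Mat$, and that the closed cones of the regular subdivisions are distinct and form a complete fan. In this fan, passing to a face means coarsening the subdivision, and the polar object is the co-fan of condition-cones.

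Their treatment has three main ingredients:
\begin{enumerate}
\item the upper faces of a polytope in $\R^{\dim P}\oplus\R^N$, which give completeness;
\item a structure theory of lexicographic cones, with a dimension formula, which shows that the open cone of a regular subdivision is non-empty;
\item the rank one theorem \cite[Chapter 7, Proposition 1.5]{GKZ}, from which the fan axioms and the list of faces are transported by polarity.
\end{enumerate}

\subsection{A direct proof}

We prove the full result (Theorem \ref{thm:main}) without these ingredients. Call a linear map a \emph{roof} of $\Psi$ if it dominates $\Psi$ on $A$ and agrees with it on a spanning subset. One exchange of basis vectors shows that the convex hulls of these subsets cover $P$. They form a subdivision $\mcQ_\Psi$ (Proposition \ref{prp:subdivision}), and
\[
\Psi\in\Cbar{\mcQ}\iff \mcQ\text{ refines }\mcQ_\Psi,\qquad\quad \Psi\in C(\mcQ,N)\iff\mcQ=\mcQ_\Psi
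\]
(Proposition \ref{prp:cones}). Inside $\Cbar{\mcQ}$, the subdivision $\mcQ_\Psi$ records exactly which of the defining inequalities are equalities at $\Psi$ (Lemma \ref{lem:zero}). The faces, the intersection axiom and the criterion for regularity then all come from choosing a matrix with as few equalities as possible.

Beyond the definitions, we use two basic facts about a cone generated by finitely many real vectors \cite[Chapter 7]{Sch}. Each of its points is a non-negative combination of linearly independent generators (Carath\'eodory). For each point outside it, some linear form is positive at that point and non-positive on the cone (Farkas).

The tools have classical origins. In rank one it is standard to describe cells as contact sets of linear functions, and secondary cones by inequalities attached to bases \cite[Chapters 2 and 5]{DRS}. Lexicographic contact sets appear in \cite[Section 3]{JS}. The exchange is the pivot step of Dantzig's simplex method; see \cite{Is} for lexicographic objectives, and \cite{WW,ST} for the link between optimal bases and subdivisions. Our contribution is to arrange these tools so that they use nothing about the heights except their total order.

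\subsection{Quasi-valuations and degenerations}

For a lattice configuration, a rational matrix $\Psi$ defines a quasi-valuation on the homogeneous coordinate ring of the toric variety $X_A$. The second result of \cite{CCFL} describes its associated graded algebra. We derive it from Proposition \ref{prp:subdivision}, along the lines of the original argument (Theorem \ref{thm:graded}). We also construct the flat degeneration, which is sketched in \cite[Remark 5.2]{CCFL} for quasi-valuations of full rank, for every rational $\Psi$ (Corollary \ref{cor:flat}).

\subsection{Outline of the paper}

Section \ref{sec:definitions} recalls the definitions. Section \ref{sec:fan} contains the proof of the main theorem. Section \ref{sec:degenerations} gives the application to toric varieties.

\subsection{Tool and computational resource disclosure}

This manuscript was written by an AI system. No proof relies on a computer calculation.

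\section{Polars, subdivisions and GKZ-cones}\label{sec:definitions}

All notions in this section are those of \cite{CCFL}. Fix $n,N\ge1$ and a set $A\subseteq\{1\}\times\R^{n-1}$ of $r$ points spanning $\R^n$, and put $P=\conv(A)$. For $B\subseteq\R^n$, let $K(B)$ be the convex cone generated by $B$. We regard $\Psi\in\Mat$ as a map $A\to\R^N$, so that $\Psi\cdot\ue_v=\Psi(v)$ for the standard basis $(\ue_v)_{v\in A}$ of $\R^A$.

We often use the following property of the order. A combination with positive coefficients of vectors $\le\zero$ is $\le\zero$, and it vanishes only if all these vectors vanish. The same holds with $\ge$ in place of $\le$.

\subsection{Polars, faces and fans}

For $\mcC\subseteq\R^A$, $C\subseteq\Mat$ and $\uu\in\R^A$, put $H^0_{\uu}=\{\Psi\mid\Psi\cdot\uu=\zero\}$, and define the \emph{polar} and the \emph{co-polar} by
\[
P(\mcC)=\{\Psi\mid \Psi\cdot\uu\le\zero\text{ for all }\uu\in\mcC\},\qquad
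\mcP(C)=\{\uu\mid \Psi\cdot\uu\le\zero\text{ for all }\Psi\in C\}.
\]

\begin{definition}
A \emph{$\mu$-polyhedral cone} $C$ is the polar of a finite set or, equivalently, of the polyhedral cone which this set generates. Its \emph{faces} are the sets $C\cap H^0_{\uu}$ with $\uu\in\mcP(C)$. A \emph{fan} is a finite set of $\mu$-polyhedral cones, closed under taking faces, in which the intersection of any two members is a face of each. It is \emph{complete} if it covers $\Mat$.

The \emph{co-faces} of a polyhedral cone $\mcC\subseteq\R^A$ are the cones $\mcC+\R\uu$ with $\uu\in\mcC$. A \emph{co-fan} is a finite set of polyhedral cones, closed under taking co-faces, in which the sum of any two members is a co-face of each.
\end{definition}

\begin{lemma}\label{lem:polar}
Every polyhedral cone $\mcC\subseteq\R^A$ satisfies $\mcP(P(\mcC))=\mcC$. A set of polyhedral cones is a co-fan if and only if their polars form a fan.
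\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 2.14]{CCFL}. Clearly $\mcC\subseteq\mcP(P(\mcC))$. If $\uu\notin\mcC$, the Farkas lemma gives a row vector which is non-positive on $\mcC$ and positive at $\uu$. Appending $N-1$ zero rows yields $\Psi\in P(\mcC)$ with $\Psi\cdot\uu>\zero$. This proves the first claim. The second follows from the first and the evident identities $P(\mcC+\R\uu)=P(\mcC)\cap H^0_{\uu}$ and $P(\mcC+\mcC')=P(\mcC)\cap P(\mcC')$.
\end{proof}

\subsection{Polytopal subdivisions}

As usual, a face of a polytope $Q$ is a convex subset, possibly empty, which contains every segment in $Q$ whose relative interior it meets. Interiors of subsets of $P$ are taken in $\{1\}\times\R^{n-1}$.

\begin{definition}
A \emph{subdivision} $\mcQ$ of $(P,A)$ is a finite set of $(n-1)$-dimensional polytopes with union $P$, called \emph{cells}, each equipped with a \emph{marking} $A_Q\subseteq A$ such that $Q=\conv(A_Q)$. For any two cells $Q,Q'$ one requires that $Q\cap Q'$ be a face of each and that $A_Q\cap Q'=A_{Q'}\cap Q$.

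We write $\mcQ\le\mcQ'$, and say that $\mcQ$ \emph{refines} $\mcQ'$, if for every $Q'\in\mcQ'$ the marked cells of $\mcQ$ lying in $Q'$ form a subdivision of $(Q',A_{Q'})$.
\end{definition}

There are finitely many subdivisions. By the face condition, an interior point of a cell lies in no other cell.

\begin{lemma}\label{lem:refine}
We have $\mcQ\le\mcQ'$ if and only if every marking of $\mcQ$ is contained in a marking of $\mcQ'$. In particular, $\le$ is a partial order.
\end{lemma}

\begin{proof}
Suppose $\mcQ\le\mcQ'$, and let $Q'\in\mcQ'$ contain an interior point of $Q\in\mcQ$. Then $Q$ is one of the cells subdividing $Q'$, so $A_Q\subseteq A_{Q'}$. Conversely, assume the condition on markings and fix $Q'\in\mcQ'$. If $Q\in\mcQ$ meets the interior of $Q'$, the marking of $\mcQ'$ containing $A_Q$ can only be $A_{Q'}$. So these cells $Q$ are exactly those lying in $Q'$, and they cover the interior of $Q'$, hence all of $Q'$. The last claim follows because no marking of a subdivision contains another one.
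\end{proof}

\subsection{The GKZ-cones and the condition-cones}

Let $\mcQ$ be a subdivision of $(P,A)$.

\begin{definition}\label{def:gkz}
The \emph{closed GKZ-cone} $\Cbar{\mcQ}$ consists of the $\Psi\in\Mat$ admitting a map $g:K(P)\to\R^N$ such that
\begin{enumerate}
\item $g$ is linear on $K(Q)$ for each $Q\in\mcQ$;
\item $g((1-t)x+ty)\ge(1-t)g(x)+tg(y)$ for $x,y\in K(P)$ and $0\le t\le1$;
\item $g\ge\Psi$ on $A$, with equality on every marking of $\mcQ$.
\end{enumerate}
By (1) and (3), such a map is continuous and unique. A \emph{domain} is the closure of a non-empty connected open subset of $P$. The \emph{domains of linearity} of $g$ are the maximal domains on which $g$ agrees with a linear map, and such a domain $D$ is marked by $\{v\in A\cap D\mid g(v)=\Psi(v)\}$. The \emph{open GKZ-cone} $C(\mcQ,N)$ consists of the $\Psi\in\Cbar{\mcQ}$ for which the marked domains of linearity are the marked cells of $\mcQ$.
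\end{definition}

By a \emph{basis} we mean a subset $\Delta\subseteq A$ which is a basis of $\R^n$. For $v\in A$, write $v=\sum_{w\in\Delta}a_ww$ and put $\uu_{v,\Delta}=\ue_v-\sum_{w\in\Delta}a_w\ue_w$. If $\Psi_\Delta:\R^n\to\R^N$ denotes the linear map agreeing with $\Psi$ on $\Delta$, then
\begin{equation}\label{eq:slack}
\Psi\cdot\uu_{v,\Delta}=\Psi(v)-\Psi_\Delta(v).
\end{equation}

\begin{definition}
Let $E_\mcQ$ consist of the vectors $\uu_{v,\Delta}$ for $v\in A$ and $-\uu_{v,\Delta}$ for $v\in A_Q$, where $Q$ runs over $\mcQ$ and $\Delta$ over the bases contained in $A_Q$. The \emph{GKZ-condition-cone} $\mcC_\mcQ$ is the cone generated by $E_\mcQ$. The subdivision $\mcQ$ is \emph{regular} if $\mcC_\mcQ\subsetneq\mcC_{\mcQ'}$ for every $\mcQ'>\mcQ$.
\end{definition}

\section{The higher rank GKZ-fan}\label{sec:fan}

We first attach a subdivision to each matrix. We then express the GKZ-cones and their faces in terms of it.

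\subsection{The subdivision of a matrix}

\begin{definition}
A \emph{roof} of $\Psi\in\Mat$ is a linear map $\ell:\R^n\to\R^N$ such that $\ell\ge\Psi$ on $A$ and the set $A_\ell=\{v\in A\mid\ell(v)=\Psi(v)\}$ spans $\R^n$. We put $Q_\ell=\conv(A_\ell)$.
\end{definition}

A roof $\ell$ equals $\Psi_\Delta$ for any basis $\Delta\subseteq A_\ell$, so there are finitely many roofs.

\begin{example}
Let $A=\{(1,j)\mid j=0,1,2,3\}$ and $\Psi=\left(\begin{smallmatrix}0&0&0&-1\\0&1&0&5\end{smallmatrix}\right)$. The three roofs send $(1,x)$ to $(0,x)^T$, $(0,2-x)^T$ and $(2-x,5x-10)^T$. The polytopes $Q_\ell$ are the three unit segments.
\end{example}

\begin{proposition}\label{prp:subdivision}
Let $\Psi\in\Mat$, and let $\ell$ run over its roofs.
\begin{itemize}
\item[\rm(i)] The cones $K(Q_\ell)$ cover $K(P)$.
\item[\rm(ii)] Put $g_\Psi(x)=\min_\ell\ell(x)$ for $x\in K(P)$. Then $g_\Psi(x)=\ell(x)$ if and only if $x\in K(Q_\ell)$.
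\item[\rm(iii)] The polytopes $Q_\ell$, marked by $A_\ell$, form a subdivision $\mcQ_\Psi$ of $(P,A)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Call $x\in K(P)$ generic if it is not in the span of fewer than $n$ elements of $A$. Generic points are dense in $K(P)$ and the union of the $K(Q_\ell)$ is closed, so it suffices to cover a generic $x$. By Carath\'eodory's theorem, $x\in K(\Delta)$ for some basis $\Delta$. Choose such a basis with $\Psi_\Delta(x)$ maximal. We show that $\Psi_\Delta$ is a roof; its cone then contains $x$.

Let $v\in A$. The point $x$ is interior to $K(\Delta)$, while $x-tv$ has negative first coordinate for large $t$. So for some $t>0$ the point $x-tv$ lies on the boundary of $K(\Delta)$, say in $K(\Delta\setminus\{w\})$ with $w\in\Delta$. Then $x\in K(\Delta')$ for $\Delta'=(\Delta\setminus\{w\})\cup\{v\}$, and $\Delta'$ is a basis because $x$ is generic. The maps $\Psi_\Delta$ and $\Psi_{\Delta'}$ agree at $x-tv$, so maximality gives
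\[
\zero\le\Psi_\Delta(x)-\Psi_{\Delta'}(x)=t\bigl(\Psi_\Delta(v)-\Psi(v)\bigr).
\]

(ii) Given $x$, choose by (i) a roof $m$ with $x\in K(A_m)$. For any roof $\ell$, the map $\ell-m$ equals $\ell-\Psi\ge\zero$ on $A_m$, and its zeros in $A_m$ form the set $A_m\cap A_\ell$. Hence $\ell(x)\ge m(x)$, and equality forces $x\in K(A_m\cap A_\ell)\subseteq K(Q_\ell)$. Since $m$ may be any roof with $x\in K(Q_m)$, both implications follow.

(iii) By (ii), a roof is determined by its polytope, and $Q_\ell\cap Q_m$ is the zero set in $Q_m$ of the linear map $\ell-m$, which is $\ge\zero$ on $Q_m$. If this map vanishes at an inner point of a segment in $Q_m$, it vanishes at both ends. So $Q_\ell\cap Q_m$ is a face of $Q_m$, and likewise of $Q_\ell$. Finally, (ii) gives
\begin{equation}\label{eq:marking}
A_\ell=\{v\in A\cap Q_\ell\mid g_\Psi(v)=\Psi(v)\},
\end{equation}
and therefore $A_\ell\cap Q_m=A_m\cap Q_\ell$.
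\end{proof}

\begin{proposition}\label{prp:cones}
For every subdivision $\mcQ$,
\[
\Cbar{\mcQ}=P(\mcC_\mcQ)=\{\Psi\mid\mcQ\le\mcQ_\Psi\}\qquad\text{and}\qquad C(\mcQ,N)=\{\Psi\mid\mcQ=\mcQ_\Psi\}.
\]
\end{proposition}

\begin{proof}
Consider the following condition on $\Psi$:
\begin{equation}\label{eq:star}
\text{for each }Q\in\mcQ\text{ there is a roof }\ell\text{ of }\Psi\text{ with }A_Q\subseteq A_\ell.
\end{equation}
It is equivalent to $\Psi\in P(\mcC_\mcQ)$ by \eqref{eq:slack}, and to $\mcQ\le\mcQ_\Psi$ by Lemma \ref{lem:refine}.

If \eqref{eq:star} holds, then $g_\Psi$ satisfies (1) and (3) of Definition \ref{def:gkz} by Proposition \ref{prp:subdivision}(ii), and it satisfies (2) as a minimum of linear maps. Conversely, let $g$ be as in that definition, and let $\ell$ be the linear map agreeing with $g$ on a cell $Q$. Take $v\in A$ and an interior point $x$ of $Q$. For small $t>0$ the point $(1-t)x+tv$ lies in $Q$, so
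\[
(1-t)\ell(x)+t\ell(v)=g((1-t)x+tv)\ge(1-t)\ell(x)+tg(v).
\]
Thus $\ell(v)\ge g(v)\ge\Psi(v)$, with equalities for $v\in A_Q$. This is \eqref{eq:star}, and the first claim is proved.

For the second claim, let $\Psi\in\Cbar{\mcQ}$, so that $g=g_\Psi$. Suppose $g_\Psi$ agrees with a linear map on a domain $D$. For some roof $\ell$ the set $D\cap Q_\ell$ has an interior point, so this linear map is $\ell$, and $D\subseteq Q_\ell$ by Proposition \ref{prp:subdivision}(ii). Hence the domains of linearity are the $Q_\ell$, and by \eqref{eq:marking} their markings are the $A_\ell$.
\end{proof}

\subsection{Faces of the GKZ-cones}

Put
\[
C_\Psi:=\Cbar{\mcQ_\Psi}=\{\Phi\mid\mcQ_\Psi\le\mcQ_\Phi\}.
\]
By Proposition \ref{prp:cones}, \emph{$C_\Psi$ is the smallest closed GKZ-cone containing $\Psi$.}

In this subsection we fix a subdivision $\mcQ$, regular or not, and write $C=\Cbar{\mcQ}$. For $\Psi\in C$, let $Z(\Psi)=\{\uu\in E_\mcQ\mid\Psi\cdot\uu=\zero\}$.

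\begin{lemma}\label{lem:zero}
For $\Psi\in C$ we have $C_\Psi=\{\Phi\in C\mid Z(\Psi)\subseteq Z(\Phi)\}$.
\end{lemma}

\begin{proof}
Both sides lie in $C$, so let $\Phi\in C$. Let $\Delta$ run over the bases contained in markings of $\mcQ$. By \eqref{eq:star}, $\Psi_\Delta$ is a roof. By \eqref{eq:slack}, the unique marking of $\mcQ_\Psi$ containing $\Delta$ is therefore
\[
A(\Psi,\Delta)=\{v\in A\mid\uu_{v,\Delta}\in Z(\Psi)\}.
\]
Every marking of $\mcQ_\Psi$ has this form, because $\mcQ$ refines $\mcQ_\Psi$. The same applies to $\Phi$. By Lemma \ref{lem:refine}, $\mcQ_\Psi\le\mcQ_\Phi$ thus means that $A(\Psi,\Delta)\subseteq A(\Phi,\Delta)$ for all $\Delta$. Up to sign, the vectors $\uu_{v,\Delta}$ exhaust $E_\mcQ$, so this is the inclusion $Z(\Psi)\subseteq Z(\Phi)$.
\end{proof}

\begin{proposition}\label{prp:faces}
For a non-empty subset $F\subseteq C$, the following are equivalent:
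\begin{itemize}
\item[\rm(a)] $F$ is a face of $C$;
\item[\rm(b)] $F$ is closed under addition, and $C_\Psi\subseteq F$ for all $\Psi\in F$;
\item[\rm(c)] $F=C_\Psi$ for some $\Psi\in C$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:polar}, $\mcP(C)=\mcC_\mcQ$. Its elements are the combinations $\uu$, with positive coefficients, of subsets $Z\subseteq E_\mcQ$. For such a $\uu$ and $\Phi\in C$, we have $\Phi\cdot\uu=\zero$ if and only if $Z\subseteq Z(\Phi)$. So the faces of $C$ are the sets
\[
\{\Phi\in C\mid Z\subseteq Z(\Phi)\},\qquad Z\subseteq E_\mcQ.
\]
With Lemma \ref{lem:zero}, this gives (c)$\Rightarrow$(a)$\Rightarrow$(b).

Assume (b), and choose $\Psi\in F$ with $Z(\Psi)$ of least cardinality. For $\Phi\in F$ we have $\Psi+\Phi\in F$ and $Z(\Psi+\Phi)=Z(\Psi)\cap Z(\Phi)$, whence $Z(\Psi)\subseteq Z(\Phi)$. So $F\subseteq C_\Psi$ by Lemma \ref{lem:zero}, and (c) follows.
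\end{proof}

\subsection{Regular subdivisions and the fan}

Let $\mathbf\Sigma_N$ be the set of closed GKZ-cones, and $\mathfrak S$ the set of GKZ-condition-cones, of the regular subdivisions of $(P,A)$. The next statement comprises Theorems 3.21 and 3.31 and Propositions 3.26, 3.29 and 3.30 of \cite{CCFL}.

\begin{theorem}\label{thm:main}
Let $N\ge1$.
\begin{itemize}
\item[\rm(i)] For every subdivision $\mcQ$, the cone $\Cbar{\mcQ}$ is $\mu$-polyhedral. It is the polar of $\mcC_\mcQ$, and $\mcC_\mcQ$ is its co-polar.
\item[\rm(ii)] Every matrix lies in $C(\mcQ,N)$ for exactly one $\mcQ$, and $C(\mcQ,N)$ is non-empty if and only if $\mcQ$ is regular.
\item[\rm(iii)] Distinct regular subdivisions have distinct closed GKZ-cones. The faces of $\Cbar{\mcQ}$ are the cones $\Cbar{\mcQ'}$ with $\mcQ'$ regular and $\mcQ\le\mcQ'$.
\item[\rm(iv)] $\mathbf\Sigma_N$ is a complete fan, $\mathfrak S$ is a co-fan, and they correspond under polarity.
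\end{itemize}
\end{theorem}

\begin{proof}
(i) Combine Proposition \ref{prp:cones} and Lemma \ref{lem:polar}.

(ii) By Proposition \ref{prp:cones}, it remains to show that the regular subdivisions are exactly the $\mcQ_\Psi$. By (i), $\mcQ$ is regular if and only if the inclusion $\Cbar{\mcQ'}\subseteq\Cbar{\mcQ}$ is strict for all $\mcQ'>\mcQ$. For $\mcQ=\mcQ_\Psi$ it is strict, since $\Psi$ lies only in the larger cone. Conversely, $\Cbar{\mcQ}$ is a face of itself, so by Proposition \ref{prp:faces} it equals $\Cbar{\mcQ_\Psi}$ for some $\Psi$ with $\mcQ\le\mcQ_\Psi$. If $\mcQ$ is regular, this forces $\mcQ=\mcQ_\Psi$.

(iii) If $C_\Psi=C_\Phi$, then $\mcQ_\Psi\le\mcQ_\Phi\le\mcQ_\Psi$, so the two subdivisions coincide. By Proposition \ref{prp:faces}, the faces of $\Cbar{\mcQ}$ are the cones $\Cbar{\mcQ_\Psi}$ with $\mcQ\le\mcQ_\Psi$.

(iv) The finite set $\mathbf\Sigma_N$ is closed under taking faces by (iii), and it covers $\Mat$ by (ii). The intersection of two of its members contains $\zero$, is closed under addition, and contains $C_\Psi$ whenever it contains $\Psi$. By Proposition \ref{prp:faces} it is a face of both. So $\mathbf\Sigma_N$ is a complete fan, and the rest follows from (i) and Lemma \ref{lem:polar}.
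\end{proof}

\begin{remark}
The same proof works for heights in any non-zero totally ordered real vector space $\Gamma$, with $\Gamma^A$ in place of $\Mat$. In Lemma \ref{lem:polar}, one multiplies the row vector by a positive element of $\Gamma$ instead of appending zero rows.
\end{remark}

\section{Semi-toric degenerations}\label{sec:degenerations}

Let $\K$ be an algebraically closed field, and assume $A\subseteq\{1\}\times\mathbb Z^{n-1}$. Let $S$ be the monoid generated by $A$, and let $R=\K[S]$ have basis $(f_u)_{u\in S}$, graded by the first coordinate of $u$. Then $R$ is the homogeneous coordinate ring of the toric variety $X_A=\Proj R$.

Fix $\Psi\in M_{N,r}(\mathbb Q)$, put $\mcQ=\mcQ_\Psi$, and let $S_Q=S\cap K(Q)$ for $Q\in\mcQ$. Following \cite{CCFL}, define
\[
\mcV_\Psi\Bigl(\sum a_uf_u\Bigr)=\min\{g_\Psi(u)\mid a_u\ne0\},\qquad\mcV_\Psi(0)=\infty.
\]
Each roof grades the integral domain $R$ by $\mathbb Q^N$, and the lowest degree occurring in an element is a valuation. As the minimum of these valuations, $\mcV_\Psi$ is a quasi-valuation: it satisfies the axioms of a valuation, with additivity weakened to $\mcV_\Psi(fh)\ge\mcV_\Psi(f)+\mcV_\Psi(h)$. Its associated graded algebra
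\[
\gr_\Psi R=\bigoplus_{\mathbf a\in\mathbb Q^N}\{\mcV_\Psi\ge\mathbf a\}/\{\mcV_\Psi>\mathbf a\}
\]
has the classes $\bar f_u$, $u\in S$, as a basis, and it inherits the grading of $R$.

\begin{theorem}[{\cite[Theorem 5.1]{CCFL}}]\label{thm:graded}
The algebra $\gr_\Psi R$ is finitely generated and reduced, and it depends only on $\mcQ$. The scheme $\Proj(\gr_\Psi R)$ is the irredundant union of the toric varieties $\Proj\K[S_Q]$, $Q\in\mcQ$, each of dimension $\dim X_A$.
\end{theorem}

\begin{proof}
Let $u,w\in S$, and let $\ell$ be any roof with $u+w\in K(Q_\ell)$. By Proposition \ref{prp:subdivision}(ii),
\begin{equation}\label{eq:defect}
g_\Psi(u+w)-g_\Psi(u)-g_\Psi(w)=(\ell-g_\Psi)(u)+(\ell-g_\Psi)(w)\ge\zero,
\end{equation}
with equality if and only if $u,w\in K(Q_\ell)$. So $\bar f_u\bar f_w=\bar f_{u+w}$ if $u$ and $w$ lie in a common $S_Q$, and $\bar f_u\bar f_w=0$ otherwise. This rule involves only $\mcQ$.

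By Gordan's lemma, the lattice points of a rational polyhedral cone form a finitely generated monoid \cite[Proposition 1.2.17]{CLS}. This applies to $\{\alpha\in\mathbb Z_{\ge0}^A\mid\sum\alpha_vv\in K(Q)\}$, which maps onto $S_Q$. So each $S_Q$ is finitely generated, and hence so is $\gr_\Psi R$.

Define a linear surjection $p_Q:\gr_\Psi R\to\K[S_Q]$ by sending $\bar f_u$ to $f_u$ if $u\in S_Q$, and to $0$ otherwise. It is multiplicative by the equality case of \eqref{eq:defect}. The kernels of the $p_Q$ are homogeneous prime ideals, and their intersection is zero because the $S_Q$ cover $S$. For $u=\sum_{v\in A_Q}v$, an interior point of $K(Q)$, the class $\bar f_u$ lies in every kernel except that of $p_Q$. So the algebra is reduced and the decomposition is irredundant. Finally, $S_Q$ and $S$ both generate groups of rank $n$, which gives the dimensions.
\end{proof}

A flat family now comes from two standard devices: replacing a lexicographic order by a small perturbation (compare \cite[Lemma 2.3.16]{DRS}), and forming the Rees algebra.

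\begin{corollary}\label{cor:flat}
There is a flat projective family over $\mathbb A^1$ whose fibre over $0$ is $\Proj(\gr_\Psi R)$ and whose other closed fibres are isomorphic to $X_A$.
\end{corollary}

\begin{proof}
Let $\psi=(1,\varepsilon,\dots,\varepsilon^{N-1})\cdot\Psi\in M_{1,r}(\mathbb Q)$ for a small rational $\varepsilon>0$. For each of the finitely many pairs $(v,\Delta)$, the number $\psi\cdot\uu_{v,\Delta}$ has the sign of $\Psi\cdot\uu_{v,\Delta}$. By \eqref{eq:slack} these signs determine the markings, so $\mcQ_\psi=\mcQ$. After scaling $\psi$ by a positive integer, we have $g_\psi(S)\subseteq\mathbb Z$.

By \eqref{eq:defect} for $\psi$, the elements $F_u=t^{-g_\psi(u)}f_u$ of $R[t,t^{-1}]$ satisfy $F_uF_w=t^dF_{u+w}$ with $d\ge0$, and $d=0$ exactly when $u$ and $w$ lie in a common $S_Q$. So they form a $\K[t]$-basis of a finitely generated graded $\K[t]$-algebra $\mathcal R$, with $\mathcal R/t\mathcal R\cong\gr_\Psi R$ and $\mathcal R[t^{-1}]=R[t,t^{-1}]$. The required family is $\Proj\mathcal R\to\mathbb A^1$.
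\end{proof}

\end{document}
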